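# Local triple derivations by three-point interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mackey proved that every continuous local triple derivation on a JBW\*-triple is a triple derivation. We give a proof of a few lines, in which the computations with orthogonal tripotents are replaced by the fact that a quadratic polynomial with three zeros vanishes. Separately, we show that a linear map on a JBW\*-triple that obeys the Leibniz rule at tripotents is automatically continuous. This answers a question of Burgos, Cabello and Peralta.

## 1. Introduction

A *JB\*-triple* is a complex Banach space with a continuous product $\{x,y,z\}$ that is linear and symmetric in $x,z$, conjugate-linear in $y$, and satisfies

$$\{a,b,\{x,y,z\}\}=\{\{a,b,x\},y,z\}-\{x,\{b,a,y\},z\}+\{x,y,\{a,b,z\}\}. \tag{J}$$

One also requires that each operator $\{a,a,\cdot\}$ is hermitian with nonnegative spectrum, and that $\|\{a,a,a\}\|=\|a\|^3$. A *JBW\*-triple* is a JB\*-triple $W$ with a predual $W_*$.

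A *triple derivation* is a linear map $d$ such that

$$d\{x,y,z\}=\{dx,y,z\}+\{x,dy,z\}+\{x,y,dz\}.$$

A *local triple derivation* is a linear map that agrees at each point with some triple derivation.

**Theorem 1** (Mackey [13, Theorem 5.11]). *Every continuous local triple derivation $T$ on a JBW\*-triple $W$ is a triple derivation.*

A *tripotent* is an element $e$ with $\{e,e,e\}=e$. Tripotents $e_1,\dots,e_n$ are *orthogonal* if $\{e_i,e_j,e_k\}=0$ unless $i=j=k$. Like the earlier proofs, ours uses the spectral theorem [10, Lemma 3.11]:

> **(S)** The finite real linear combinations of orthogonal tripotents are norm dense in $W$.

This is the only structural fact we need for Theorem 1, and it does not involve derivations. Its standard proof is recalled in the appendix.

### Previous results

Mackey reaches Theorem 1 through six preliminary statements [13, 5.5–5.10]. They verify the Leibniz rule separately for products of the forms $\{e,e,e\}$, $\{e,f,e\}$, $\{e,e,f\}$ and $\{e,f,g\}$. Burgos, Fernández-Polo and Peralta [7] extended the theorem to all JB\*-triples and removed the continuity assumption. Burgos, Cabello and Peralta [6] extended it further to weak-local derivations.

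The shortest direct proof of Theorem 1 that I know is the one extracted from [7] in [6, Propositions 2.4 and 2.6, Corollary 2.7]. It is used again in [4, Proposition 2.2]. It has three computational stages:

1. Peirce decomposition and Peirce arithmetic give $\{e_i,Te_j,e_k\}=0$ for $i,k\ne j$.
2. Expansion at $e_i\pm e_j$ gives $\{e_j,e_j,Te_i\}+\{e_i,Te_j,e_j\}=0$ for $i\ne j$.
3. The Leibniz rule at $\sum t_je_j$ is expanded and its terms are matched.

### What is new

Section 2 replaces all three stages by a degree count. It needs no Peirce theory, no case distinction and no auxiliary identity, and it never computes a mixed term. Given (S), it does not even use (J). The outer frame (tripotents, density, polarization) is Mackey's. The principle that a polynomial of low degree vanishing on a grid is zero is classical; see [1, Lemma 2.1].

The later sections are not needed for Theorem 1. Section 3 proves an automatic continuity theorem which, to my knowledge, is new, and which answers [6, Problem 2.2]. Section 4 recovers the theorem of [7] for general JB\*-triples.

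## 2. Proof of Theorem 1

Put

$$D(x,y,z)=T\{x,y,z\}-\{Tx,y,z\}-\{x,Ty,z\}-\{x,y,Tz\},\qquad p(x)=D(x,x,x).$$

Like the triple product, $D$ is continuous, linear and symmetric in $x,z$, and conjugate-linear in $y$.

**Step 1.** If $e$ is a tripotent, then $p(e)=Te-2\{Te,e,e\}-\{e,Te,e\}$ depends on $T$ only through $Te$. Since $T$ agrees with a derivation at $e$, we have $p(e)=0$.

**Step 2.** Let $e_1,\dots,e_n$ be orthogonal tripotents, and consider the $W$-valued homogeneous cubic polynomial

$$P(t)=p(t_1e_1+\dots+t_ne_n),\qquad t\in\mathbb R^n.$$

The coefficient of $t_j^3$ is $p(e_j)=0$, so $P$ has degree at most two in each variable. Also $P$ vanishes on $\{-1,0,1\}^n$, because there $\sum t_je_j$ is a tripotent. A polynomial of degree at most two with three zeros is zero. Applying this to one variable after another gives $P=0$. By (S) and continuity, $p=0$.

**Step 3.** Polarization gives

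$$4D(x,y,x)=\sum_{\lambda^4=1}\lambda\,p(x+\lambda y)=0.$$

Since $D$ is symmetric and bilinear in its outer variables, $D=0$. ∎

**Remark.** Step 2 shows that any continuous real homogeneous cubic polynomial on $W$ that vanishes on the tripotents is zero. This fails in degree four: $z_1z_2(|z_1|^2-|z_2|^2)$ vanishes on every tripotent of the von Neumann algebra $\mathbb C^2$.

## 3. Continuity is automatic

Locality was used above only to obtain

$$Te=2\{Te,e,e\}+\{e,Te,e\}\quad\text{for every tripotent } e. \tag{1}$$

That a *bounded* operator on $W$ satisfying (1) is a derivation is also shown in [6, Corollary 2.7]. We now remove boundedness.

**Theorem 2.** *Every linear map $T$ on a JBW\*-triple $W$ that satisfies (1) is continuous, and hence is a triple derivation.*

Call $(x,\varphi)\in W\times W^*$ a *norming pair* if $\|x\|=\|\varphi\|=\varphi(x)=1$. Recall that a bounded operator $H$ on a complex Banach space is hermitian if $\varphi(Hx)$ is real for every norming pair. Equivalently, $e^{itH}$ is an isometry for every real $t$ [5].

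We use a second consequence of spectral theory, also proved in the appendix (compare [14]):

> **(M)** Every norm-one element of $W$ is the midpoint of two tripotents of norm at most one.

Obtaining continuity from dissipativity follows [2] and [7]. The new point is that (M) reduces dissipativity to (1).

*Proof.* We first show that

$$\operatorname{Re}\varphi(Tx)=0\quad\text{for every norming pair }(x,\varphi). \tag{2}$$

Suppose that $x=e$ is a tripotent. Put $L=\{e,e,\cdot\}$, $Q=\{e,\cdot,e\}$ and $\psi=\operatorname{Re}\varphi$. Applying (J) to $\{e,e,\{e,a,e\}\}$ and to $\{e,a,\{e,e,e\}\}$ gives

$$LQ=2Q-QL,\qquad Q=2LQ-QL.$$

Hence $LQ=QL=Q$. The sesquilinear form $(a,b)\mapsto\varphi\{a,b,e\}$ is real on the diagonal, so it is hermitian. Therefore $\psi L=\psi Q$, and so $\psi Q^2=\psi LQ=\psi Q$.

By (1), the element $y=Te$ satisfies $y=2Ly+Qy$. Applying $\psi$ and $\psi Q$ to this equation gives

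$$\psi(y)=3\psi(Qy),\qquad \psi(Qy)=3\psi(Qy).$$

Thus $\psi(y)=0$.

For a general norming pair, write $x=(u+v)/2$ by (M). Then $\varphi(u)=\varphi(v)=1$, so $(u,\varphi)$ and $(v,\varphi)$ are norming pairs. This proves (2).

The rest is the standard argument for dissipative operators [12]. By (2), the Hahn–Banach theorem and scaling,

$$\|x+tTx\|\ge\|x\|\qquad(x\in W,\ t>0).$$

Suppose that $x_n\to0$ and $Tx_n\to z$. Take $x=x_n-tz$ and let $n\to\infty$ to obtain $t^2\|Tz\|\ge t\|z\|$. Dividing by $t$ and letting $t\to0$ gives $z=0$. By the closed graph theorem, $T$ is continuous. Steps 2 and 3 of Section 2 now apply. ∎

A linear map $T$ on $W$ is a *weak\*-local triple derivation* if, for each $x\in W$ and $\varphi\in W_*$, some triple derivation $d$ satisfies $\varphi(Tx)=\varphi(dx)$. Problem 2.2 of [6] asks whether such a map must be continuous.

**Corollary 3.** *Every weak\*-local triple derivation on a JBW\*-triple is continuous and is a triple derivation.*

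*Proof.* It suffices to check (1), which was observed in [6, Remark 2.5]. Here is the argument. Fix a tripotent $e$ and put $R=I-2L-Q$, so that $R(de)=0$ for every triple derivation $d$.

The triple product of $W$ is separately weak\* continuous [3]. So for $\varphi\in W_*$, the real-linear functional $\operatorname{Re}\varphi\circ R$ is weak\* continuous, and equals $\operatorname{Re}\varphi'$ for some $\varphi'\in W_*$. Choose $d$ with $\varphi'(Te)=\varphi'(de)$. Then

$$\operatorname{Re}\varphi(R(Te))=\operatorname{Re}\varphi(R(de))=0.$$

As $\varphi$ was arbitrary, $R(Te)=0$, which is (1). ∎

## 4. General JB\*-triples

The next result was proved in [7] using compact tripotents and the strong\* topology. The proof below uses neither.

**Corollary 4** ([7, Theorems 2.4 and 2.8]). *Every local triple derivation $T$ on a JB\*-triple $E$ is continuous and is a triple derivation.*

We use three standard facts.

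- Every triple derivation on $E$ satisfies (2) [2, Theorem 2.1].
- The bidual $W=E^{**}$ is a JBW\*-triple containing $E$ as a subtriple [8].
- For a nonzero tripotent $e\in W$, we have $W=W_0\oplus W_1\oplus W_2$, where $W_k$ is the $k/2$-eigenspace of $L$. The projections $P_k$ are contractive, and $\|a+b\|=\max(\|a\|,\|b\|)$ for $a\in W_0$, $b\in W_2$. The map $Q$ vanishes on $W_0\oplus W_1$, and $W_2$ is a JB\*-algebra with unit $e$ and involution $Q$. See [9, §1].

*Proof.* By locality, $T$ satisfies (2). So $T$ is bounded, by the last paragraph of the proof of Theorem 2, and $iT$ is hermitian. The maps $e^{tT}$ are therefore surjective isometries, and so are their biduals. Hence $T^{**}$ satisfies (2) on $W$.

Let $e\in W$ be a nonzero tripotent. Put $y=T^{**}e$ and $y_k=P_ky$. For each state $\omega$ of $W_2$, the pair $(e,\omega P_2)$ is norming, so $\operatorname{Re}\omega(y_2)=0$. Thus $Qy_2=-y_2$.

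Suppose that $y_0\ne0$. Put $z=y_0/\|y_0\|$ and choose a norming pair $(z,\varphi)$ with $\varphi=\varphi P_0$. Then $(z+e,\varphi)$ is also norming. Subtracting the two instances of (2) gives $\|y_0\|=\operatorname{Re}\varphi(y)=0$, a contradiction.

Therefore $2Ly+Qy=y_1+2y_2-y_2=y$. So $T^{**}$ satisfies (1), and Steps 2 and 3 show that it is a triple derivation. Restrict it to $E$. ∎

**Remark.** Once the maps $e^{tT}$ are known to be isometries, one could instead quote Kaup's theorem that surjective linear isometries of JB\*-triples preserve the triple product [11, Proposition 5.5], and differentiate. That route leaves the whole passage from a pointwise condition to a product rule to Kaup's theorem. None of the arguments above invokes it.

## Appendix: proof of (S) and (M)

Let $x\in W$ have norm one. The continuous functional calculus [11, Corollary 1.15] provides a set $S\subset(0,1]$ with $S\cup\{0\}$ compact, and a linear isometry $\pi:C_0(S)\to W$ that sends the function $s\mapsto s$ to $x$ and satisfies

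$$\pi(f\bar gh)=\{\pi f,\pi g,\pi h\}. \tag{3}$$

For $\varphi\in W_*$, let $\mu_\varphi$ be the measure representing $\varphi\circ\pi$. The formula $\varphi(\pi f)=\int f\,d\mu_\varphi$ extends $\pi$ to a linear contraction from the bounded Borel functions on $S$ into $W$. This extension turns bounded pointwise convergence of sequences into weak\* convergence. The bounded Borel functions form the smallest class that contains $C_0(S)$ and is closed under such limits. Since the triple product is separately weak\* continuous [3], identity (3) extends to this class, one variable at a time.

By (3), the indicators of disjoint Borel sets are sent to orthogonal tripotents. Uniform approximation of $s\mapsto s$ by real step functions gives (S). The unimodular functions $s\pm i\sqrt{1-s^2}$ are sent to tripotents of norm at most one with midpoint $x$, which gives (M). ∎
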